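\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\St}{\mathcal S}
\newcommand{\Sb}{\overline{\mathcal S}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}

\title{A characterisation of the networks with unique non-elusive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a locally finite network to have a unique electrical current when no flow may be lost at infinity. We also show that Georgakopoulos' hypothesis of finite total resistance can be weakened to a compact completion whose boundary has $\sigma$-finite length, and that this is optimal among all Hausdorff measures. Carmesin's obstruction to uniqueness is the only one if the graph has countably many ends, but not in general.
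\end{abstract}

\section{Introduction}

In a finite electrical network, Kirchhoff's two laws determine the current of intensity $I$ from a vertex $p$ to a vertex $q$. In an infinite network they need not, even among flows of finite energy. One reason is that a flow can disappear into one end of the graph and come back from another. A flow is called \emph{non-elusive} if it does not do this, that is, if its net value across every finite cut not separating $p$ from $q$ is zero. By a \emph{current} we mean a non-elusive flow of finite energy that satisfies Kirchhoff's cycle law.

Georgakopoulos \cite{Geo} proved that the current in a locally finite network $(G,r)$ is unique if the resistances satisfy $\sum_e r(e)<\infty$. Carmesin \cite{Car} extended this to a criterion of the type of Thomassen and of Lyons and Peres, which asks for a sequence of separating subgraphs of small effective resistance diameter. As far as we know this is the strongest earlier result. Neither condition is necessary; see Section~\ref{sapp}. Carmesin also characterised uniqueness among all flows of finite energy, elusive or not, and this settles the non-elusive problem for 1-ended graphs.

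Our main result settles it for all locally finite graphs. The first of its two criteria concerns \emph{length functions} $\ell:E(G)\to[0,\infty)$. We say that $\ell$ has \emph{finite energy} if $\sum_e\ell(e)^2/r(e)<\infty$. We call $\ell$ \emph{tight} if the ends provide no shortcuts: for any two vertices $x,y$ and any $x$--$y$ arc in the end-compactification $|G|$, the total length of the edges of the arc is at least the infimum of the lengths of the finite $x$--$y$ paths.

The second criterion is a series test. For finite edge sets $F\subseteq F'$, a number $\kappa(F,F')\in[1,\infty]$ is defined in Section~\ref{skappa}. It measures by what factor the energy in the finite network $F'\sm F$ can grow when each component of $G-F'$ is shorted.

\begin{theorem}\label{main}
For a connected locally finite network $N=(G,r,p,q,I)$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item There is exactly one $p$--$q$ current of intensity $I$ in $N$.
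\item For every length function $\ell$ of finite energy there is a tight length function $\ell'\ge\ell$ of finite energy.
\item There are finite edge sets $F_1\subseteq F_2\subseteq\dots$ with union $E(G)$ such that $\sum_n\kappa(F_n,F_{n+1})^{-1/2}=\infty$.
\end{enumerate}
\end{theorem}

In particular, (i) does not depend on $p,q,I$. When it holds we say that $(G,r)$ \emph{has unique currents}.

Next we ask how large a network can be if its size alone is to force uniqueness. Give each edge $e$ the length $r(e)$, let $|G|_r$ be the completion of the resulting metric graph, and let $\partial^rG$ be the set of points added by the completion. Finite total resistance makes $|G|_r$ compact and gives $\partial^rG$ one-dimensional Hausdorff measure zero. Much less is needed.

\begin{theorem}\label{length}
If $|G|_r$ is compact and $\partial^rG$ has $\sigma$-finite one-dimensional Hausdorff measure, then $(G,r)$ has unique currents.
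\end{theorem}

We prove this more generally for the effective resistance metric (Theorem~\ref{lengthR}).

One would also like a simple witness for non-uniqueness. Let a \emph{short circuit} be a pair $(f,u)$, both of finite energy, in which $f$ is a non-elusive flow of intensity 1 between some vertices $p,q$, and $u$ is a potential with $u(p)\ne u(q)$ that does not change along any edge carrying flow. This is the non-elusive form of the obstruction in \cite[Theorem~1.1]{Car}, as rephrased by Carmesin and Georgakopoulos \cite[Section~3]{CG}. When elusive flows are admitted, their obstruction is the only one. In our setting the answer depends on the number of ends.

\begin{theorem}\label{countable}
A connected locally finite network with countably many ends has unique currents if and only if it has no short circuit.
\end{theorem}

A single construction shows that neither of the last two theorems can be extended.

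\begin{theorem}\label{example}
Let $\psi:(0,\infty)\to(0,\infty)$ be non-decreasing with $\liminf_{t\to0}\psi(t)/t=0$. Then there is a connected locally finite network $(G,r)$ such that
\begin{enumerate}[\rm(a)]
\item $|G|_r$ is compact and the Hausdorff measure $\Ha^\psi(\partial^rG)$ is zero;
\item $(G,r)$ does not have unique currents;
\item $(G,r)$ has no short circuit.
\end{enumerate}
\end{theorem}

Thus, for compact $|G|_r$, the condition $\Ha^\psi(\partial^rG)=0$ forces uniqueness exactly when $\liminf_{t\to0}\psi(t)/t>0$.

Our starting point is that uniqueness amounts to the density, among the potentials of finite energy, of those that change along only finitely many edges. This is a discrete counterpart of the description of the null sets of Ahlfors and Beurling \cite{AB} given by Hedberg \cite{Hed}, and we borrow from that theory. Lemma~\ref{fuglede} is Fuglede's argument \cite{Fug}. Tightness resembles the metric removability of \cite{KKR}. Theorem~\ref{length} is modelled on Besicovitch's removability theorem for sets of $\sigma$-finite length \cite{Bes}.

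After some preparation in Sections~\ref{sdefs} and~\ref{sint}, we prove the four theorems in Sections~\ref{smain} to~\ref{sex}. Section~\ref{snlf} comments on vertices of infinite degree.

\section{Definitions and basic facts}\label{sdefs}

Our graph-theoretic terminology is that of \cite{Die}. Throughout, $G=(V,E)$ is a connected locally finite multigraph without loops, and $r:E\to(0,\infty)$. Each edge $e$ has a fixed orientation, from $e^-$ to $e^+$. An \emph{exhaustion} is an increasing sequence of finite edge sets with union $E$. A \emph{region} is a component of $G-F$ for some finite $F\subseteq E$.

\subsection{Potentials and currents}

A \emph{potential} is a function $u:V\to\R$, and $du(e):=u(e^-)-u(e^+)$. For $f,g:E\to\R$ put
\[
W(f):=\sum_e f(e)^2r(e),\qquad \|g\|^2:=\sum_e g(e)^2/r(e),\qquad \langle f,g\rangle:=\sum_e f(e)g(e),
\]
so that $|\langle f,g\rangle|\le W(f)^{1/2}\|g\|$. The energy of a flow $f$ is $W(f)$, and that of a potential $u$ is $\En(u):=\|du\|^2$. We write $\En(u,u')$ for the associated bilinear form, and $\En_F$ when the sum is restricted to $F\subseteq E$.

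Let $\D$ be the space of potentials of finite energy. Modulo constants it is a Hilbert space, and a sequence converging in energy can be made to converge pointwise by adding constants. To \emph{clip} $u$ to a closed interval means to compose $u$ with the nearest-point map onto that interval. This does not increase $|du(e)|$ for any $e$.

A \emph{step function} is a potential $s$ such that $ds$ has finite support. (On metric graphs such functions are called eventually flat \cite{Carl}.) Let $\St$ be the space of step functions and $\Sb$ its closure in $\D$. The space $\St$ is spanned by the indicators of sides of finite cuts. So $f:E\to\R$ is a non-elusive $p$--$q$ flow of intensity $I$ if and only if
\begin{equation}\label{ne}
\langle f,ds\rangle=I\,(s(p)-s(q))\qquad\text{for all }s\in\St.
\end{equation}
If $W(f)<\infty$, then \eqref{ne} extends to all $s\in\Sb$. Kirchhoff's cycle law says that $rf=du$ for some potential $u$.

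\begin{lemma}\label{dense}
For all $p,q,I$ there is a $p$--$q$ current of intensity $I$. It is unique if and only if $\Sb=\D$, that is, if and only if every $h\in\D$ orthogonal to $\St$ is constant.
\end{lemma}
\begin{proof}
The currents are the functions $du/r$ with $u\in\D$ and $\En(u,s)=I(s(p)-s(q))$ for all $s\in\Sb$. The right-hand side is a bounded linear functional of $s$. By the Riesz representation theorem, the solutions form a coset of the orthogonal complement of $\Sb$.
\end{proof}

Consequently, if $(G,r)$ has unique currents, then every non-elusive $p$--$q$ flow $f$ of intensity 1 and finite energy satisfies
\begin{equation}\label{tel}
\langle f,du\rangle=u(p)-u(q)\qquad\text{for all }u\in\D.
\end{equation}
A short circuit violates \eqref{tel}, since it has $f(e)\,du(e)=0$ for every $e$.

\subsection{Distances}

For a length function $\ell$ and a path or arc $P$, let $\ell(P)$ be the sum of $\ell$ over the edges of $P$. For $x,y\in V$ let $d_\ell(x,y)$ be the infimum of $\ell(P)$ over the finite $x$--$y$ paths $P$, and let
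\[
d^*_\ell(x,y):=\sup\{d_{\ell 1_F}(x,y): F\subseteq E\text{ finite}\}\le d_\ell(x,y).
\]
If $|du|\le\ell$ then $|u(x)-u(y)|\le d_\ell(x,y)$. Conversely, $u=d_\ell(x,\cdot)$ satisfies $|du|\le\ell$.

The \emph{(free) effective resistance} is
\[
R(x,y):=\sup\{|u(x)-u(y)|^2:\En(u)\le1\}.
\]
It is a metric on $V$ \cite[Chapter~2]{Kig}, and $R\le d_r$ by the Cauchy--Schwarz inequality. Let $X$ be the completion of $(V,R)$. Every $u\in\D$ extends continuously to $X$, and
\begin{equation}\label{holder}
|u(x)-u(y)|^2\le R(x,y)\,\En(u)\qquad\text{for all }x,y\in X.
\end{equation}
The Hausdorff measure $\Ha^\psi$ is defined by the sums $\sum_i\psi(\diam Y_i)$ over fine covers, and $\Ha^1$ is the case $\psi(t)=t$.

\subsection{The numbers $\kappa(F,F')$}\label{skappa}

For finite $F\subseteq F'\subseteq E$, let $\kappa(F,F')$ be the least $\kappa\ge1$ with the following property. For every potential $u$ there is a potential $s$ that agrees with $u$ on the endvertices of $F$, is constant on each component of $G-F'$, and satisfies
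\[
\En_{F'\sm F}(s)\le\kappa\,\En_{F'\sm F}(u).
\]
If there is no such $\kappa$, put $\kappa(F,F')=\infty$. Computing this number is a finite-dimensional eigenvalue problem.

\section{Intermediate results}\label{sint}

\subsection{Lengths of arcs}

\begin{lemma}\label{arcs}
For distinct $x,y\in V$, the number $d^*_\ell(x,y)$ is the minimum of $\ell(A)$ over the $x$--$y$ arcs $A$ in $|G|$. Hence $\ell$ is tight if and only if $d^*_\ell=d_\ell$.
\end{lemma}
\begin{proof}
An $x$--$y$ arc $A$ contains an edge of every finite cut separating $x$ from $y$ \cite[Section~8.5]{Die}. So for finite $F$ there is an $x$--$y$ path in $G-(F\sm E(A))$, and $d_{\ell1_F}(x,y)\le\ell(A)$.

Conversely, take an exhaustion $(F_n)$ and $x$--$y$ paths $P_n$ with $(\ell1_{F_n})(P_n)\le d^*_\ell(x,y)+1/n$. By \cite[Lemma~5.3]{Geo}, after passing to a subsequence there is a topological $x$--$y$ path in $|G|$ each of whose edges lies in all but finitely many $P_n$. It contains an $x$--$y$ arc $A$, and $\ell(A)\le d^*_\ell(x,y)$ by Fatou's lemma.
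\end{proof}

\begin{lemma}\label{fuglede}
For every $u\in\Sb$ and $\eps>0$ there is a length function $\rho$ with $\|\rho\|\le\eps$ such that $|u(x)-u(y)|\le d^*_{|du|+\rho}(x,y)$ for all $x,y\in V$.
\end{lemma}
\begin{proof}
Choose $s_k\in\St$ with $\|ds_k-du\|\le2^{-k}\eps$, and put $\rho:=\sum_{k\ge1}|ds_k-du|$. If $F$ is the support of $ds_k$, then $|ds_k|\le(|du|+\rho)1_F$. Thus $|s_k(x)-s_k(y)|\le d^*_{|du|+\rho}(x,y)$. Now let $k\to\infty$.
\end{proof}

\subsection{Uniqueness is a local property}

\begin{lemma}\label{local}
Let $F\subseteq E$ be finite. If $u\in\D$, and on each component $K$ of $G-F$ the restriction of $u$ is a limit in energy of step functions of $K$, then $u\in\Sb$. Moreover, $G$ has unique currents if and only if every component of $G-F$ does.
\end{lemma}
\begin{proof}
There are finitely many components. On each of them choose step functions converging to $u$ in energy and pointwise. Together they form step functions of $G$. These converge to $u$ in energy, because pointwise convergence suffices on the finite set $F$. This proves the first assertion and the `if' part of the second. For the `only if' part, extend a potential of finite energy on $K$ by zero, approximate it by step functions of $G$, and restrict these to $K$.
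\end{proof}

\subsection{Images of sets of finite length}

\begin{lemma}\label{null}
If $u\in\D$ and $Y\subseteq X$ has $\Ha^1(Y)<\infty$, then $u(Y)$ has Lebesgue measure zero.
\end{lemma}
\begin{proof}
Let $L:=\Ha^1(Y)+1$. Fix a finite $F\subseteq E$ and choose $\delta>0$ with $\delta\sum_{e\in F}1/r(e)\le1/2$. Cover $Y$ by non-empty sets $Y_i$ of diameter at most $\delta$ with $\sum_i\diam Y_i\le L$. Let $J_i$ be the smallest closed interval containing $u(Y_i)$, and let $u_i$ be $u$ clipped to $J_i$. Applying \eqref{holder} to $u_i$ gives
\[
|J_i|^2\le\diam Y_i\Big(|J_i|^2\sum_{e\in F}\frac1{r(e)}+\En_{E\sm F}(u_i)\Big),
\]
and hence $|J_i|^2\le2\diam Y_i\cdot\En_{E\sm F}(u_i)$.

Every finite family of intervals has a subfamily with the same union that covers no point more than twice. For such a subfamily of the $J_i$ we have $\sum_i|du_i(e)|\le2|du(e)|$ and $|du_i(e)|\le|du(e)|$ on every edge. So $\sum_i\En_{E\sm F}(u_i)\le2\En_{E\sm F}(u)$, and by the Cauchy--Schwarz inequality
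\[
\sum_i|J_i|\le2\sqrt{L\,\En_{E\sm F}(u)}.
\]
This bounds the measure of every finite union of the $J_i$, and thus the outer measure of $u(Y)$. The bound tends to 0 as $F$ runs through an exhaustion.
\end{proof}

\section{The main result: two criteria for uniqueness}\label{smain}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Lemmas~\ref{dense} and~\ref{arcs} throughout.

\medskip
(ii)$\Rightarrow$(i). Let $u\in\D$, and let $\ell'\ge|du|$ be tight and of finite energy. Take an exhaustion $(F_n)$ and non-empty finite sets $V_m$ increasing to $V$. Define
\[
u_{m,n}(x):=\min_{z\in V_m}\big(u(z)+d_{\ell'1_{F_n}}(z,x)\big).
\]
Then $|du_{m,n}|\le\ell'1_{F_n}$, so $u_{m,n}\in\St$. Since $\ell'$ is tight, as $n\to\infty$ these functions converge pointwise to
\[
u_m(x):=\min_{z\in V_m}\big(u(z)+d_{\ell'}(z,x)\big).
\]
As $|du|\le\ell'$, we have $u_m=u$ on $V_m$, so $u_m\to u$ pointwise. All differentials involved are bounded by $\ell'$. By dominated convergence both limits also hold in energy, and so $u\in\Sb$.

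\medskip
(i)$\Rightarrow$(ii). Let $(x_k,y_k)_{k\ge0}$ list every pair of vertices infinitely often. We construct length functions $\ell=\ell_0\le\ell_1\le\dots$ of finite energy. Given $\ell_k$, choose an $x_k$--$y_k$ path $P_k$ with $\ell_k(P_k)\le d_{\ell_k}(x_k,y_k)+2^{-k}$. The potential $d_{\ell_k}(x_k,\cdot)$ lies in $\D=\Sb$. So Lemma~\ref{fuglede} provides a length function $\rho_k$ of arbitrarily small norm such that $\ell_{k+1}:=\ell_k+\rho_k$ satisfies
\[
d_{\ell_k}(x_k,y_k)\le d^*_{\ell_{k+1}}(x_k,y_k).
\]
We take the norm so small that $\|\rho_k\|\le2^{-k}$ and $\rho_k(P_i)\le2^{-k}$ for all $i\le k$. Then $\ell':=\lim\ell_k$ has finite energy, and
\[
d_{\ell'}(x_k,y_k)\le\ell'(P_k)\le\ell_k(P_k)+2^{1-k}\le d^*_{\ell'}(x_k,y_k)+3\cdot2^{-k}.
\]
Each pair occurs for arbitrarily large $k$, so $\ell'$ is tight.

\medskip
(iii)$\Rightarrow$(i). Suppose that $h\in\D$ is non-constant and orthogonal to $\St$. There is a $c>0$ with $\En_{F_n}(h)\ge c$ for all large $n$. Consider such an $n$ with $\kappa_n:=\kappa(F_n,F_{n+1})<\infty$, and let $s$ be the step function that the definition of $\kappa_n$ provides for $h$. Then
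\[
0=\En(h,s)=\En_{F_n}(h)+\En_{F_{n+1}\sm F_n}(h,s)\ge c-\kappa_n^{1/2}\,\En_{F_{n+1}\sm F_n}(h).
\]
So $\En_{F_{n+1}\sm F_n}(h)\ge c\,\kappa_n^{-1/2}$ for all large $n$. Summing over $n$ gives $\En(h)=\infty$, a contradiction.

\medskip
(i)$\Rightarrow$(iii). Let $F\ne\emptyset$ be a finite edge set and $U$ its set of endvertices. Let $(E_n)$ be an exhaustion whose members contain all edges incident with $U$. It suffices to show that $\kappa(F,E_n)\le2$ for large $n$, since the sets in (iii) can then be chosen recursively.

For $\varphi\in\R^U$ consider the potentials $u$ extending $\varphi$. Let $a_n(\varphi)$ be the minimum of $\En_{E_n\sm F}(u)$, and let $a(\varphi)$ be the infimum of $\En_{E\sm F}(u)$. Let $b_n(\varphi)$ be the minimum of $\En_{E_n\sm F}(u)$ over those $u$ that are constant on each component of $G-E_n$. Then $a_n$ and $b_n$ are quadratic forms with $a_n\le a\le b_n$. We must show that $b_n\le2a_n$ for large $n$.

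The minimisers for $a_n(\varphi)$ may be taken bounded by $\max|\varphi|$. Passing to a pointwise convergent subsequence shows that $a_n(\varphi)\uparrow a(\varphi)$, so $a$ is a quadratic form, and that the infimum $a(\varphi)$ is attained by some $u\in\D$. By (i), this $u$ is a limit in energy and pointwise of step functions. We may reset their values on the finite set $U$ to $\varphi$ without affecting the convergence. Hence $b_n(\varphi)\downarrow a(\varphi)$.

If $a(\varphi)=0$, then the minimiser is constant on each component of $G-F$, so $a_n(\varphi)=b_n(\varphi)=0$ for all $n$. All three forms therefore descend to the finite-dimensional space $\R^U/\ker a$, on which $a$ is positive definite. There $a_n$ and $b_n$ converge to $a$ uniformly on $\{a=1\}$, which gives $b_n\le2a_n$ for large $n$.
\end{proof}

\subsection{The earlier criteria}\label{sapp}

Both uniqueness theorems of \cite{Geo} follow at once from (ii) for locally finite networks. If $\sum r(e)<\infty$, then every $\ell$ of finite energy is summable. It is then tight, because $d_\ell\le d_{\ell1_F}+\sum_{e\notin F}\ell(e)$. If $\sum1/r(e)<\infty$, then $\ell+1$ has finite energy. It is tight, because the only arcs of finite length between vertices are the finite paths.

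The next corollary is a version of Carmesin's criterion \cite{Car}. For a finite $U\subseteq V$ and a component $K$ of $G-U$, let $\partial K$ be the set of vertices of $K$ with a neighbour in $U$.

\begin{corollary}\label{barr}
Let finite sets $U_n$ increase to $V$, and let $S_n$ be pairwise edge-disjoint finite subgraphs of $G$. Suppose that for every component $K$ of $G-U_n$ the set $\partial K$ lies in one component $C_K$ of $S_n\cap K$. Let $w_n>0$ be an upper bound for $\sum_K\max_{x,y\in\partial K}R_{C_K}(x,y)$, where $R_{C_K}$ is effective resistance in $C_K$. If $\sum1/w_n=\infty$, then every length function of finite energy is tight, and so $(G,r)$ has unique currents.
\end{corollary}
\begin{proof}
Let $\ell$ have finite energy, and let $\eta_n$ be the sum over $K$ of the $d_\ell$-diameters of the sets $\partial K$. Apply \eqref{holder} in $C_K$ to the potentials $d_\ell(x,\cdot)$, and sum over $K$ using the Cauchy--Schwarz inequality. This gives $\eta_n^2\le w_n\sum_{e\in E(S_n)}\ell(e)^2/r(e)$, and so
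\begin{equation}\label{eta}
\liminf_n\eta_n=0.
\end{equation}
Let $x,y\in U_n$, and let $F$ be the set of edges incident with $U_n$. Some $x$--$y$ path that is shortest for $\ell1_F$ enters each $K$ at most once. Replacing its passages through these components by nearly $\ell$-shortest paths shows that $d_\ell(x,y)\le d^*_\ell(x,y)+\eta_n$.
\end{proof}

Theorem~\ref{main} is strictly stronger, as the Cartesian product of the rooted binary tree with $K_2$ shows when all resistances are 1. Let $F_n$ consist of the edges between vertices of depth at most $n$. Then $F_{n+1}\sm F_n$ is a union of paths of length 3, each joining the two copies of a tree vertex of depth $n$. Shorting their middle edges gives $\kappa(F_n,F_{n+1})\le3/2$, so currents are unique.

However, no choice of $U_n$ and $S_n$ satisfies Corollary~\ref{barr} in this graph. To see this, let $\ell(e):=2^{-m}$, where $m$ is the larger depth of an endvertex of $e$. Then $\ell$ has finite energy. Suppose $U_n$ contains both roots, and let $K$ be an infinite component of $G-U_n$ with least depth $m_K$. The set $\partial K$ contains a vertex of depth $m_K$. It also contains a second vertex, since $G$ is 2-connected, so its diameter is at least $2^{-m_K-1}$. These components cover all ends, whence $\sum_K2^{-m_K}\ge1$. Thus $\eta_n\ge1/2$, contrary to \eqref{eta}.

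\section{Boundaries of $\sigma$-finite length}\label{slength}

\begin{theorem}\label{lengthR}
Suppose that the completion $X$ of $(V,R)$ is compact and has $\sigma$-finite $\Ha^1$-measure. Suppose also that for every $\delta>0$ only finitely many edges $e$ have $R(e^-,e^+)>\delta$. Then $(G,r)$ has unique currents.
\end{theorem}
\begin{proof}
Let $h\in\D$ be orthogonal to $\St$. By Lemma~\ref{null}, $h(X)$ is a null set. For $t\in\R$ let $s_t$ be the indicator of $\{x\in V:h(x)>t\}$.

Suppose that $ds_t$ has infinite support. Then there is a sequence of distinct edges in this support whose endvertices all converge to one point $\xi\in X$. Each of these edges has one endvertex with $h>t$ and one with $h\le t$, so $h(\xi)=t$. Hence $s_t\in\St$ for almost every $t$.

On each edge we have $dh=\int ds_t\,dt$ and $dh\cdot ds_t\ge0$. By Tonelli's theorem,
\[
\En(h)=\int_\R\En(h,s_t)\,dt=0.
\]
So $h$ is constant, and Lemma~\ref{dense} applies.
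\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
Since $R\le d_r$, the identity on $V$ extends to a 1-Lipschitz map from the compact set $V\cup\partial^rG$ to $X$. Its image is compact and dense, so it equals $X$. Thus $X$ is compact and has $\sigma$-finite $\Ha^1$-measure.

The midpoints of the edges with $r(e)>\delta$ are at mutual distance more than $\delta$ in $|G|_r$. By compactness there are only finitely many such edges. As $R(e^-,e^+)\le r(e)$, Theorem~\ref{lengthR} applies.
\end{proof}

Compactness cannot be dropped from Theorem~\ref{length}. Take a one-way infinite ladder in which the $n$th edge of each side has resistance $2^{-n}$ and the $n$th rung has resistance $2^n$. Its boundary has two points. A flow running out along one side and back along the other, together with the indicator of one side, forms a short circuit.

\section{Countably many ends}\label{scount}

The last step of the following proof uses upper and lower level sets of a harmonic function, as Carmesin does in \cite[Section~3]{Car}. The additional task is to make the two resulting flows non-elusive and to send them into the same end.

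\begin{proof}[Proof of Theorem~\ref{countable}]
By \eqref{tel}, a network with unique currents has no short circuit. Now suppose that $(G,r)$ does not have unique currents.

Call a region \emph{good} if it has unique currents, and \emph{bad} otherwise. Finite regions are good, and by Lemma~\ref{local} so is every region contained in a good one. Call an end \emph{bad} if it lives in no good region. The bad ends form a closed set.

Every bad region $K$ contains a bad end. Indeed, Lemma~\ref{local} yields an exhaustion $(F_n)$ and nested bad components $K_n\subseteq K$ of $G-F_n$. These define an end, and every region in which that end lives contains some $K_n$.

So the bad ends form a non-empty countable compact metrisable space, which has an isolated point $\omega$. Choose a region containing $\omega$ and no other bad end. This region is bad. A short circuit in it extends by zero to a short circuit in $G$, by \eqref{ne}. We may therefore assume that this region is $G$ itself. Then every region not containing $\omega$ is good, and Lemma~\ref{local} gives:
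\begin{equation}\label{van}
\text{if $u\in\D$ vanishes on a region containing $\omega$, then $u\in\Sb$.}
\end{equation}

Let $h\in\D$ be non-constant and orthogonal to $\St$. Choose reals $a<b$ lying strictly between two values of $h$. Put $A:=\{h>b\}$ and $B:=\{h<a\}$, and let $E_A$ and $E_B$ be the sets of edges with both endvertices in $A$ and in $B$, respectively. Let $\St_\omega$ be the space of step functions that vanish on some region containing $\omega$. We claim that there are $p\in A$ and $C<\infty$ with
\begin{equation}\label{cap}
s(p)^2\le C\,\En_{E_A}(s)\qquad\text{for all }s\in\St_\omega.
\end{equation}

Suppose not. Then for every $x\in A$ there are $s\in\St_\omega$ with $s(x)=1$ and $\En_{E_A}(s)$ arbitrarily small. Take maxima of finitely many such functions and clip them to $[0,1]$. This gives $\chi_n\in\St_\omega$ with $0\le\chi_n\le1$, with $\chi_n\to1$ pointwise on $A$, and with $\En_{E_A}(\chi_n)\to0$.

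Let $g$ be $h-b$ clipped to $[0,1]$. Since $g$ vanishes outside $A$, we have $\chi_ng\to g$ pointwise and
\[
|d(\chi_ng)|\le|dg|+1_{E_A}|d\chi_n|.
\]
So the functions $\chi_ng$ have bounded energy and converge weakly to $g$. They lie in $\Sb$ by \eqref{van}, and hence $\En(h,g)=0$. But $dh\cdot dg\ge(dg)^2$ on every edge, and $g$ is not constant. This contradiction proves \eqref{cap}.

By \eqref{cap} and the Riesz representation theorem, there is a function $f_A$ supported on $E_A$ with $W(f_A)<\infty$ and $\langle f_A,ds\rangle=s(p)$ for all $s\in\St_\omega$. By symmetry there are $q\in B$ and $f_B$ supported on $E_B$ with $W(f_B)<\infty$ and $\langle f_B,ds\rangle=s(q)$ for all $s\in\St_\omega$.

Every step function differs by a constant from an element of $\St_\omega$. So $f:=f_A-f_B$ satisfies \eqref{ne} with $I=1$. Let $u$ be $h$ clipped to $[a,b]$. Then $u=b$ on $A$ and $u=a$ on $B$, so $(f,u)$ is a short circuit.
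\end{proof}

\section{Non-uniqueness without a short circuit}\label{sex}

We prove Theorem~\ref{example} by repeatedly substituting a finite network for certain `virtual' edges. The remaining `real' edges will dissipate only part of the power supplied, which destroys uniqueness. The finite network is designed so that keeping flow and voltage on disjoint sets of real edges costs far more energy than those edges dissipate.

\subsection{The building block}

Let $n\ge4$ and $\eps:=n^{-4}$. The graph $H_n$ has vertices $a,a',y,x_1,\dots,x_n,b$. The table lists its edges, each oriented as written, with two positive numbers $j(e)$ and $v(e)$.
\[
\begin{array}{l|l|l|l}
e&\text{type}&j(e)&v(e)\\\hline
aa',\ x_nb&\text{real}&1&\eps\\
a'x_n&\text{real}&\eps&1-2\eps\\
yx_i\ \ (1\le i\le n)&\text{real}&n^{-3}&(n+i)n^{-3}\\
a'y&\text{virtual}&n^{-2}&1-2\eps-2n^{-2}\\
a'x_1&\text{virtual}&1-\eps-n^{-2}&1-2\eps-(n-1)n^{-3}\\
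x_ix_{i+1}\ \ (1\le i<n)&\text{virtual}&1-\eps-n^{-2}+in^{-3}&n^{-3}
\end{array}
\]
Then $j$ is an $a$--$b$ flow of intensity 1. Also $v$ is the differential of a potential that drops by 1 from $a$ to $b$: its values at $x_i$, $y$ and $a'$ exceed that at $x_n$ by $(n-i)n^{-3}$, $2n^{-2}$ and $1-2\eps$, respectively. So the \emph{powers} $\pi(e):=j(e)v(e)$ sum to 1. The real edges have total power at most $5\eps$, and
\begin{equation}\label{pow}
\pi(x_ix_{i+1})\ge n^{-3}/2,\qquad\pi(a'y)\ge n^{-2}/2,\qquad\pi(yx_i)\ge n^{-5}.
\end{equation}

\begin{lemma}\label{block}
Let $f$ be an $a$--$b$ flow of intensity $\alpha$ in $H_n$, and let $u$ be a potential with $u(a)-u(b)=\beta$. Put $\alpha_e:=f(e)/j(e)$ and $\beta_e:=du(e)/v(e)$. Then
\begin{equation}\label{real}
\sum_{e\text{ real}}\pi(e)(\alpha_e^2+\beta_e^2)\ge n^{-4}(\alpha^2+\beta^2).
\end{equation}
If $\alpha_e\beta_e=0$ for every real edge $e$, then also
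\begin{equation}\label{gain}
\sum_{e\in E(H_n)}\pi(e)(\alpha_e^2+\beta_e^2)\ge\alpha^2+\beta^2+\frac{\min(\alpha^2,\beta^2)}{16n^3}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\alpha_{aa'}=\alpha$ and $\pi(aa')=\eps$. Moreover, $\beta$ is the average of $\beta_e$ along the path $aa'x_nb$ with weights $v(e)$, and $\pi(e)\ge\eps v(e)$ on this path. Now \eqref{real} follows by convexity.

For \eqref{gain}, note that $\sum\pi(e)\alpha_e=\langle f,v\rangle=\alpha$ and $\sum\pi(e)\beta_e=\langle j,du\rangle=\beta$. So the left-hand side equals $\alpha^2+\beta^2+\Delta$, where
\[
\Delta:=\sum_e\pi(e)\big((\alpha_e-\alpha)^2+(\beta_e-\beta)^2\big).
\]
We may assume that $\alpha\beta\ne0$. If some edge $e=x_ix_{i+1}$ has $\beta_e\beta\le0$, then $\Delta\ge n^{-3}\beta^2/2$ by \eqref{pow}. If $|\alpha_{a'y}|\le|\alpha|/2$, then $\Delta\ge n^{-2}\alpha^2/8$.

In the remaining case $u$ is strictly monotone along $x_1\dots x_n$. So $du$ vanishes on at most one of the edges $yx_i$, and the others carry no flow. All the flow through $a'y$ must then leave $y$ along a single edge $e=yx_i$. This edge has $|\alpha_e|=n|\alpha_{a'y}|\ge n|\alpha|/2$, so $|\alpha_e-\alpha|\ge n|\alpha|/4$. Hence $\Delta\ge n^{-3}\alpha^2/16$.
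\end{proof}

\subsection{The network}

Let $n_k:=\lceil4k^{3/11}\rceil$. The integers $M_k\ge1$ will be chosen in the proof of (a). Let $G_0$ be a single virtual edge $p_0q_0$ with $j=v=1$. We obtain $G_k$ from $G_{k-1}$ in two steps.
\begin{enumerate}[1.]
\item Replace each virtual edge $e$ by a copy of $H_{n_k}$ with $a=e^-$ and $b=e^+$. In this copy multiply $j$ by $j(e)$ and $v$ by $v(e)$.
\item Subdivide each new virtual edge into $M_k$ virtual edges, keeping $j$ and dividing $v$ by $M_k$.
\end{enumerate}
On all edges put $r:=v/j$ and $\pi:=jv$. In every $G_k$, the function $j$ is a $p_0$--$q_0$ flow of intensity 1. Moreover $v=du_0$ for one potential $u_0$, defined on all the vertices, with $u_0(p_0)-u_0(q_0)=1$.

Let $G$ consist of all vertices and all real edges of the graphs $G_k$. For a virtual edge $e$ of $G_k$, let $G_e\subseteq G$ consist of $e^-$, $e^+$ and all vertices and real edges descending from $e$. The endvertices of each virtual edge are joined by a real path at the next stage, so $G$ and all $G_e$ are connected. No vertex of $G_k$ meets a virtual edge of $G_{k+1}$, so $G$ is locally finite.

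\begin{proof}[Proof of Theorem~\ref{example}]
(a) Let $e$ be a virtual edge of $G_k$. The path $aa'x_nb$ in its copy of $H_{n_{k+1}}$ shows that $d_r(e^-,e^+)\le n_{k+1}^4r(e)$. Put
\[
C_k:=n_{k+2}^4\sum_{e'\in E(H_{n_{k+1}})}v(e')/j(e'),
\]
which does not depend on the numbers $M_i$. Subdivision preserves total resistance. Hence all vertices and real edges of $G_{k+1}$ that arise from $e$ lie within distance $C_kr(e)$ of $e^-$. If $\rho_i$ denotes the largest resistance of a virtual edge of $G_i$, it follows that $\diam G_e\le2\sum_{i\ge k}C_i\rho_i$.

We choose the $M_k$ recursively, starting from $t_0:=1$. Suppose that after step~1 of stage $k$ there are $N_k$ virtual edges, each of resistance at most $\rho'_k$. Pick $0<t_k\le t_{k-1}/2$ with
\[
N_k(4C_k\rho_k'+1)\,\psi(t_k)/t_k\le1/k,
\]
and put $M_k:=\lceil4C_k\rho'_k/t_k\rceil$. Then $C_k\rho_k\le t_k/4$, so $\diam G_e\le t_k$ for all $N_kM_k$ virtual edges $e$ of $G_k$. These sets $G_e$ cover all but finitely many edges of $G$, so $|G|_r$ is compact. Their closures cover $\partial^rG$, and $N_kM_k\psi(t_k)\le1/k$. Thus $\Ha^\psi(\partial^rG)=0$.

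\medskip
(b) Let $s$ be a step function on $G$. For large $k$ it is constant on $G_e$ for every virtual edge $e$ of $G_k$. So $\langle j,ds\rangle$ can be computed in $G_k$, where it equals $s(p_0)-s(q_0)$. Hence $j$ is a non-elusive flow of intensity 1 in $G$. Since $\sum n_k^{-4}<\infty$, in $G$ we have
\[
W(j)=\En(u_0)=\langle j,du_0\rangle=\sum_{e\text{ real}}\pi(e)\le1-\prod_k(1-5n_k^{-4})<1.
\]
So \eqref{tel} fails, and currents are not unique.

\medskip
(c) Suppose that $(f,u)$ is a short circuit between $p$ and $q$. Put $\delta:=u(p)-u(q)\ne0$ and $T:=W(f)+\En(u)<\infty$. From now on let $k$ be so large that $p,q\in V(G_k)$.

Let $e$ be a virtual edge of $G_k$. Exactly two edges of $G$ join $G_e-\{e^-,e^+\}$ to the rest of $G$, namely the copies of $aa'$ and $x_nb$. As $f$ is non-elusive, they carry the same flow, which we call $f(e)$. This makes $f$ a $p$--$q$ flow of intensity 1 in the finite graph $G_k$. Define $\alpha_e:=f(e)/j(e)$ and $\beta_e:=du(e)/v(e)$ on $G_k$, and put
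\[
Q_k:=\sum_{e\in E(G_k)}\pi(e)(\alpha_e^2+\beta_e^2),\qquad
m_k:=\sum_{e\in E(G_k)\text{ virtual}}\pi(e)\min(\alpha_e^2,\beta_e^2).
\]
Note that $\pi(\alpha_e^2+\beta_e^2)=f^2r+(du)^2/r$ on each edge. In particular, the real edges contribute at most $T$ to $Q_k$.

In the finite graph $G_k$ we have $\delta=\sum_ef(e)\,du(e)=\sum_e\pi(e)\alpha_e\beta_e$. The real edges contribute nothing to this sum, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\delta^2\le m_kQ_k.
\end{equation}

Now consider stage $k+1$. In step~2, all parts of a subdivided edge carry the same flow, and their values $\beta_e$ average to that of the whole edge. So step~2 does not decrease the sum defining $Q$. For step~1, apply \eqref{gain} to $f/j(e)$ and $u/v(e)$ in the copy replacing each virtual edge $e$, and multiply by $\pi(e)$. This yields $Q_{k+1}\ge Q_k+m_k/(16n_{k+1}^3)$. Squaring and using \eqref{cs}, we obtain
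\[
Q_{k+1}^2\ge Q_k^2+\frac{\delta^2}{8n_{k+1}^3}.
\]
As $n_k^3=O(k^{9/11})$, there is a $c>0$ with $Q_k\ge2ck^{1/11}$ for all large $k$. Hence, for large $k$, the virtual edges contribute at least $ck^{1/11}$ to $Q_k$.

By \eqref{real}, the real edges created at stage $k+1$ therefore contribute at least $c\,n_{k+1}^{-4}k^{1/11}\ge c'/k$ to $T$, for a constant $c'>0$. Summing over $k$ gives $T=\infty$, a contradiction.
\end{proof}

\section{Non-locally-finite networks}\label{snlf}

In a countable connected graph with vertices of infinite degree, one can take \eqref{ne} as the definition of a flow. These are the relaxed flows of \cite[Section~7]{Geo}. Let us then define tightness by $d^*_\ell=d_\ell$, and identify points at $R$-distance zero when forming $X$. The proofs of Lemmas~\ref{dense}, \ref{fuglede} and~\ref{null}, of the equivalence of (i) and (ii) in Theorem~\ref{main}, and of Theorem~\ref{lengthR} make no use of local finiteness. So these results hold for all countable connected networks.

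\end{document}
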